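# Two short proofs that Escobar's Steklov conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wang and Wang disproved Escobar's conjecture in dimensions $n\ge100$ by a conformal perturbation of the Euclidean ball. We give a one-page proof of their full theorem, valid for $n\ge88$, in which the Ricci inequality reduces to one perfect square. We also give an independent, non-conformal construction for every $n\ge3$, in which all the variations are controlled by signs and by choosing parameters large or small.

## 1. Introduction

The first nonzero Steklov eigenvalue of a compact connected Riemannian manifold with boundary is
$$
\sigma_1(M,g)=\inf\left\{\frac{\int_M|\nabla u|^2\,dV_g}{\int_{\partial M}u^2\,dS_g}\ :\ \int_{\partial M}u\,dS_g=0,\ \ u|_{\partial M}\not\equiv0\right\}.
$$
Suppose that $n=\dim M\ge3$, that $\operatorname{Ric}\ge0$, and that all principal curvatures of $\partial M$ are at least $1$. Escobar proved $\sigma_1>1/2$ in [3] and conjectured $\sigma_1\ge1$ in [4]. Xia and Xiong [8] proved the conjecture under nonnegative sectional curvature.

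### Known counterexamples

Sun, Wang and Wang [7] disproved the conjecture for $n\ge100$, using metrics $e^{2t\Phi}\delta$ on the ball, with $\delta$ the Euclidean metric and $\Phi$ a quartic polynomial. They expand the linearized Ricci tensor and a determinant in barycentric coordinates, which gives eight inequalities. The boundary gives three more. They then evaluate beta integrals and choose the constant term of $\Phi$ between two rational functions of $n$. (The papers [5, 6] cite an earlier version of [7] as giving conformal examples for all $n\ge3$. We refer throughout to the version that states and proves the theorem for $n\ge100$.)

Independently, Girouard and Hélière [5] treated $n=3$. They use a non-conformal polynomial tensor of degree six with 24 coefficients, verified by exact positivity certificates.

### Results

Let $B\subset\mathbb R^n$ be the closed unit ball, $S=\partial B$, and $\omega=|B|$. Write $x=(z,y)\in\mathbb R\times\mathbb R^{n-1}$, so that $z=x_1$. Let $R(g)$ be the Rayleigh quotient of the function $z$. We seek metrics on $B$ with
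$$
\operatorname{Ric}_g>0,\qquad \mathrm{II}_g>g|_S,\qquad \sigma_1(B,g)\le R(g)<1. \tag{$*$}
$$
Following [7], set
$$
\mathcal A_\Phi=-(n-2)\operatorname{Hess}\Phi-(\Delta\Phi)\delta,\qquad q_\Phi=\partial_\nu\Phi-\Phi,
$$
$$
\mathcal L_n(\Phi)=\frac1\omega\Big((n-2)\int_B\Phi-(n-1)\int_Sz^2\Phi\Big).
$$

**Theorem A.** *Let $n\ge88$, let $Q=|y|^2-z^2$, and put*
$$
\Psi=Q^2-7Q-4-\frac{10}{9}z^4-\frac{|x|^4+3}{n}.
$$
*For all small $\varepsilon>0$, the function $\Phi=\Psi-\varepsilon(2+|x|^2)$, which is even in $z$, satisfies*
$$
\mathcal A_\Phi>0\ \text{ on }B,\qquad q_\Phi>0\ \text{ on }S,\qquad \mathcal L_n(\Phi)<0.
$$
*Consequently $e^{2t\Phi}\delta$ satisfies $(*)$ for all small $t>0$.*

**Theorem B.** *For every $n\ge3$ there is a smooth symmetric tensor $h$ on $B$ such that $\delta+th$ satisfies $(*)$ for all small $t>0$.*

### What is new

Theorem A contains the main theorem of [7]. The first-order reduction and the use of an axially symmetric quartic come from that paper, whose large-$n$ analysis also guided our constants. The new point is to build the quartic from the quadric $Q$. Since $|\nabla Q|=2|x|$, the isotropic error caused by squaring $Q$ is radial, and $|x|^4/n$ cancels it. The eight Ricci inequalities are then replaced by one square, and the boundary inequality takes one line.

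The contribution of Theorem B is also its proof. It treats all dimensions at once and needs neither a positivity certificate nor a comparison of numerical integrals. Its metrics are not conformal perturbations, and we make no claim about conformal examples for $n<88$.

Sections 2 and 3 are the complete proof of Theorem A. Section 4 does not use Section 3.

## 2. Reduction to first order

This step is the same as in [5, 7]. The divergence theorem for the vector field $zu\,\partial_z$ gives
$$
\int_Sz^2u=\int_B(u+zu_z). \tag{1}
$$
In particular $\int_Sz^2=\omega$ and $R(\delta)=1$.

Let $g_t=\delta+th+O(t^2)$ be a smooth family of metrics invariant under $z\mapsto-z$. The three quantities
$$
\operatorname{Ric}_{g_t},\qquad \mathrm{II}_{g_t}-g_t|_S,\qquad R(g_t)-1
$$
vanish at $t=0$. Denote their derivatives there by $\operatorname{Ric}'(h)$, $\kappa'(h)$ and $R'(h)$. These are linear in $h$. For a Euclidean unit vector $X$ tangent to $S$, the number $\kappa'(h)(X,X)$ is the derivative of the normal curvature $\mathrm{II}_{g_t}(X,X)/g_t(X,X)$.

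**Lemma 1.** *If $\operatorname{Ric}'(h)>0$ on $B$, $\kappa'(h)>0$ on $S$, and $R'(h)<0$, then $g_t$ satisfies $(*)$ for all small $t>0$.*

*Proof.* The three strict inequalities follow from Taylor's formula and compactness. By symmetry $z$ has mean zero on $(S,g_t)$, so $\sigma_1\le R(g_t)$. ∎

For $g_t=e^{2t\Phi}\delta$, the standard conformal change formulas give $\operatorname{Ric}_{g_t}=t\mathcal A_\Phi+O(t^2)$, principal curvatures $e^{-t\Phi}(1+t\partial_\nu\Phi)$, and
$$
R(g_t)=\int_Be^{(n-2)t\Phi}\Big/\int_Sz^2e^{(n-1)t\Phi}.
$$
So the three derivatives are $\mathcal A_\Phi$, $q_\Phi\,\delta|_S$ and $\mathcal L_n(\Phi)$. In both proofs we obtain strict inequalities by using $\Phi_0=-(2+|x|^2)$, for which
$$
\mathcal A_{\Phi_0}=4(n-1)\delta,\qquad q_{\Phi_0}=1. \tag{2}
$$

## 3. Proof of Theorem A

By (2), linearity and Lemma 1, it suffices to show that $\mathcal A_\Psi\ge0$, $q_\Psi\ge0$ and $\mathcal L_n(\Psi)<0$.

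**Ricci curvature.** We have $\operatorname{Hess}Q=2|dy|^2-2dz^2$ and $\Delta Q=2(n-2)$, so $\mathcal A_Q=-4(n-2)|dy|^2$. Since $|\nabla Q|^2=4|x|^2$, the chain rule gives
$$
\mathcal A_{Q^2-7Q}=4(n-2)(7-2Q)|dy|^2-2(n-2)(dQ)^2-8|x|^2\delta .
$$
Using $\operatorname{Hess}|x|^4\ge4|x|^2\delta$, $\Delta|x|^4=4(n+2)|x|^2$ and $\operatorname{Hess}z^4=12z^2dz^2$, we also have
$$
\mathcal A_{-|x|^4/n}\ge8|x|^2\delta,\qquad \mathcal A_{-z^4}\ge12(n-2)z^2dz^2 .
$$
Introduce the one-forms $p=y\cdot dy$ and $w=z\,dz$, so that $dQ=2(p-w)$. On $B$ we have $7-2Q\ge5$ and $|dy|^2\ge p^2$. Adding the three contributions gives
$$
\frac{\mathcal A_\Psi}{4(n-2)}\ \ge\ 5p^2-2(p-w)^2+\frac{10}3w^2\ =\ \frac13(3p+2w)^2\ \ge\ 0 .
$$

**Boundary curvature.** If $u$ is homogeneous of degree $d$, then $q_u=(d-1)u$. Hence $|x|^4+3$ contributes nothing. On $S$ we have $Q=1-2z^2$, so
$$
q_\Psi=3Q^2-7Q+4-\frac{10}3z^4=2z^2+\frac{26}3z^4\ge0 .
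$$

**Rayleigh quotient.** Let $\langle\cdot\rangle$ denote the average over $B$, and put $D=(n+2)(n+4)$. By (1),
$$
\mathcal L_n(u)=-\langle u\rangle-(n-1)\langle zu_z\rangle .
$$
Polar coordinates and symmetry give
$$
\langle|x|^2\rangle=n\langle z^2\rangle=\frac n{n+2},\qquad
\langle|x|^4\rangle=n\langle z^2|x|^2\rangle=\frac n{n+4}.
$$
Also $(n+4)\int_Bz^4=\int_Sz^4=3\int_Bz^2$ by (1), so $\langle z^4\rangle=3/D$. Since $Q=|x|^2-2z^2$ and $zQ_z=-2z^2$, we obtain:

| $u$ | $D\langle u\rangle$ | $D\langle zu_z\rangle$ | $D\,\mathcal L_n(u)$ |
|---|---|---|---|
| $Q^2$ | $n^2-2n+4$ | $-4(n-4)$ | $3n^2-18n+12$ |
| $Q$ | $(n-2)(n+4)$ | $-2(n+4)$ | $n(n+4)$ |
| $z^4$ | $3$ | $12$ | $9-12n$ |
| $\lvert x\rvert^4+3$ | $4(n+2)(n+3)$ | $4(n+2)$ | $-8(n+1)(n+2)$ |

Together with $\mathcal L_n(1)=-1$, this gives
$$
\begin{aligned}
D\,\mathcal L_n(\Psi)&=(3n^2-18n+12)-7n(n+4)+4D+\frac{10}9(12n-9)+\frac{8(n+1)(n+2)}n\\
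&=58-\frac{2n}3+\frac{16}n .
\end{aligned}
$$
The last expression decreases in $n$ and equals $-\frac23+\frac2{11}<0$ at $n=88$. ∎

As noted in [7], the three strict inequalities are open in the $C^2$ topology. Every smooth function that is even in $z$ and $C^2$-close to $\Phi$ therefore also gives counterexamples.

## 4. Proof of Theorem B

The plan is to lower $R$ while controlling only two curvatures: $\operatorname{Ric}(\partial_z,\partial_z)$ and the curvature of the meridians of $S$. All the other curvatures can then be repaired without raising $R$.

Two model spaces suggest the repairs. The product of a line and a round sphere has positive Ricci curvature in every direction except that of the line. The Euclidean spindle $z^2+(|y|+c)^2\le1$, with $0<c<1$, has meridians of curvature $1$ and satisfies $\partial_\nu z=z$, just as the ball does. Its other principal curvatures, however, are $1+c/|y|$. The tensors $h_2$ and $h_3$ below are smooth first-order versions of these two models.

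### 4.1. Variation formulas

Put $m=n-2\ge1$ and $\rho=|y|$, so that $\delta=dz^2+d\rho^2+\rho^2g_{\mathbb S^m}$. We use smooth tensors of the form
$$
h=2a\,d\rho^2+2b\,\rho^2g_{\mathbb S^m}=2b\,|dy|^2+2\,\frac{a-b}{\rho^2}\,(y\cdot dy)^2, \tag{3}
$$
where $a(z,\rho)$ and $b(z,\rho)$ are even in $z$, and
$$
s:=a+mb\quad\text{is independent of }z. \tag{4}
$$
Condition (4) says that, to first order, the slices $\{z=\text{const}\}$ have a common volume form. This is a familiar device in Ricci curvature constructions; see for example [2].

By rotational symmetry, away from the poles $\kappa'(h)$ has an eigenvalue $\kappa'_{\rm mer}$ along the meridian and an eigenvalue $\kappa'_{\rm par}$, of multiplicity $m$, along the parallel sphere. Let $\frac d{dz}=\partial_z-\frac z\rho\partial_\rho$ denote differentiation along the meridian $z^2+\rho^2=1$.

**Lemma 2.** *Under (3) and (4),*
$$
\operatorname{Ric}'(h)(\partial_z,\partial_z)=0,\qquad R'(h)=\frac1\omega\int_Sz^2\rho^2a,
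$$
$$
\kappa'_{\rm mer}=\frac d{dz}(z\rho^2a)+za_z,\qquad \kappa'_{\rm par}=zb_z+\rho b_\rho-(1+z^2)a .
$$

*Proof.* The linearization of the Ricci tensor at $\delta$ is [1, Theorem 1.174]
$$
2\operatorname{Ric}'(h)_{ij}=\sum_k(\partial_k\partial_ih_{kj}+\partial_k\partial_jh_{ki})-\Delta h_{ij}-\partial_i\partial_j\operatorname{tr}h .
$$
Since $h(\partial_z,\cdot)=0$ and $\operatorname{tr}h=2s$, its $zz$ entry vanishes.

For the other formulas, compute in $g=\delta+th$ modulo $t^2$. The meridian has tangent $T=\rho\partial_z-z\partial_\rho$, of length $|T|=1+tz^2a$. The parallel spheres have radius $f=\rho(1+tb)$. Therefore
$$
|dz|_g=1,\qquad dV_g=(1+ts)\,dx,\qquad dS_g=(1+ts-t\rho^2a)\,dS .
$$
By (1) and (4), $\int_Sz^2s=\int_Bs$. This gives the formula for $R'$.

Let $F=(z^2+\rho^2)/2$. On $S$,
$$
\nabla F=z\partial_z+(1-2ta)\rho\partial_\rho,\qquad |\nabla F|=1-t\rho^2a .
$$
The principal curvature along the parallels is
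$$
\frac{(\nabla F)(\log f)}{|\nabla F|}=1+t\big(zb_z+\rho b_\rho-2a+\rho^2a\big),
$$
which gives $\kappa'_{\rm par}$.

In the $(z,\rho)$-plane, the nonzero Christoffel symbols are $\Gamma^z_{\rho\rho}=-ta_z$, $\Gamma^\rho_{z\rho}=ta_z$ and $\Gamma^\rho_{\rho\rho}=ta_\rho$. On that plane, therefore,
$$
\operatorname{Hess}F=dz^2-2t\rho a_z\,dz\,d\rho+(1+tza_z-t\rho a_\rho)\,d\rho^2 .
$$
The principal curvature along the meridian is
$$
\frac{\operatorname{Hess}F(T,T)}{|T|^2|\nabla F|}=1+t\big((\rho^2-2z^2)a+z(1+\rho^2)a_z-z^2\rho a_\rho\big).
$$
The coefficient of $t$ equals $\frac d{dz}(z\rho^2a)+za_z$. ∎

### 4.2. Three perturbations

Each of the following tensors is smooth and satisfies (3) and (4). The first two are polynomial in $x$.

**$h_1$ lowers the Rayleigh quotient.** Take $a=\rho^2(2z^2+3\rho^2-3)$ and $b=-a/m$. On $S$ we have $a=-z^2\rho^2$, so
$$
R'(h_1)<0,\qquad \kappa'_{\rm mer}(h_1)=-\frac d{dz}(z^3\rho^4)+4z^2\rho^2=z^2\rho^2(1+7z^2)\ge0 .
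$$

**$h_2$ adds Ricci curvature in the $y$ directions.** Take $a=0$ and $b=-\rho^2$. Since $\sin(k\rho)/k=\rho-k^2\rho^3/6+\cdots$, the metric $\delta+th_2$ agrees to first order with the product of a line and an $(m+1)$-sphere of curvature $6t$. Together with Lemma 2, this gives
$$
\operatorname{Ric}'(h_2)=6m\,|dy|^2,\qquad R'(h_2)=0,\qquad \kappa'_{\rm mer}(h_2)=0 .
$$

**$h_3$ adds curvature along the parallels.** For $0<\lambda\le1$, let $j(\rho)=\arctan(\rho/\lambda)$. Take $a=-j'$ and $b=-j/\rho$. Then $h_3$ is the Lie derivative of the flat metric along the smooth vector field $-(j/\rho)\,y\cdot\partial_y$. Since also $a<0$, we have
$$
\operatorname{Ric}'(h_3)=0,\qquad R'(h_3)\le0 .
$$
The function $j$ is concave on $[0,1]$ and vanishes at $0$. The function $\varphi=\rho^2j'=\lambda\rho^2/(\lambda^2+\rho^2)$ is increasing and at most $\lambda$. Hence
$$
\kappa'_{\rm par}(h_3)=\frac j\rho+z^2j'\ge j(1)\ge\frac\pi4,\qquad
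\kappa'_{\rm mer}(h_3)=-\varphi+\frac{z^2}\rho\varphi'\ge-\lambda .
$$

### 4.3. Conclusion

Let $h_0=2\Phi_0\delta$. By (2), $\operatorname{Ric}'(h_0)=4(n-1)\delta$ and $\kappa'(h_0)=\delta|_S$. Set
$$
h=\varepsilon h_0+h_1+Mh_2+Nh_3,
$$
and choose the positive parameters in the following order.

1. Take $\varepsilon$ so small that $R'(\varepsilon h_0+h_1)<0$. Then $R'(h)<0$ for all later choices.

2. The tensor $\operatorname{Ric}'(\varepsilon h_0+h_1)$ is bounded on $B$, and its $zz$ entry is the positive constant $4(n-1)\varepsilon$. Take $M$ so large that adding $6mM|dy|^2$ makes it positive definite on $B$. Then $\operatorname{Ric}'(h)>0$ for all later choices.

3. Take $N$ so large that $\kappa'_{\rm par}(\varepsilon h_0+h_1+Mh_2)+N\pi/4\ge1$. Then $\kappa'_{\rm par}(h)\ge1$ for every $\lambda\in(0,1]$.

4. Take $\lambda=\min\{1,\varepsilon/(2N)\}$. Then $\kappa'_{\rm mer}(h)\ge\varepsilon-N\lambda\ge\varepsilon/2$.

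Thus $\kappa'(h)\ge\min\{1,\varepsilon/2\}\,\delta|_S$ away from the poles, and by continuity also at the poles. The tensor $h$ is invariant under $z\mapsto-z$, so Lemma 1 completes the proof. ∎
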